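\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{const}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Cycles covering one part of a bipartite graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Settling a conjecture of Jackson, Kostochka, Luo and Zirlin proved that a 2-connected bipartite graph with parts $X$ and $Y$ has a cycle covering $X$ if $|Y|\leq 3\delta-5$ and all vertices of $X$ have degree at least $\delta\geq |X|$. They also determined which hypergraphs are super-pancyclic under the same bounds. We give one short proof of both theorems. Its main device is to count neighbors along a path that is longer than every cycle, instead of along a longest cycle.

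\medskip\noindent
{\bf Mathematics Subject Classification:} 05C35, 05C38, 05C65.\\
{\bf Keywords:} longest cycles, bipartite graphs, Berge cycles.
\end{abstract}

\section{Introduction}

\subsection{Cycles in bipartite graphs}

Let $\cG(n,m,\delta)$ be the family of bipartite graphs with parts $X$ and $Y$ in which $|X|=n\geq 2$, $|Y|=m$, and each vertex of $X$ has at least $\delta$ neighbors. A cycle {\em covers} $X$ if it passes through all vertices of $X$. In 1981, Jackson~\cite{jackson} showed that such a cycle exists whenever $\delta\geq n$ and $m\leq 2\delta-2$. He conjectured that for 2-connected graphs the second bound can be raised to $3\delta-5$, and this was confirmed in~\cite{KLZ}.

\begin{thm}[Kostochka, Luo, Zirlin~\cite{KLZ}]\label{mainj}
For $n\leq\delta\leq m\leq 3\delta-5$, every 2-connected graph in $\cG(n,m,\delta)$ has a cycle covering $X$.
\end{thm}

The bound on $m$ is sharp, as the following known construction shows (see~\cite{KLZ}).

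\begin{const}\label{ex}
Let $\delta\geq n\geq 3$. Split $X$ into three nonempty sets. Join each set completely to its own $\delta-2$ vertices of $Y$, and join two further vertices of $Y$ to all of $X$. This graph is 2-connected and has $m=3\delta-4$. Deleting the last two vertices leaves three components, each meeting $X$, so no cycle covers $X$.
\end{const}

The purpose of this paper is to give a short proof of Theorem~\ref{mainj}. We prove it in a slightly stronger form.

\begin{thm}\label{main}
Let $\delta\geq n$ and $m\leq 3\delta-5$. A graph $G\in\cG(n,m,\delta)$ has a cycle covering $X$ if and only if
\begin{equation}\label{star}
\mbox{some 2-connected subgraph of $G$ contains $X$ and at least $n$ vertices of $Y$.}
\end{equation}
\end{thm}

\subsection{Berge cycles and super-pancyclic hypergraphs}

A {\em Berge cycle} in a hypergraph $\cH$ is a cyclic sequence $v_1e_1\ldots v_ke_k$ of distinct vertices and distinct edges such that $v_i,v_{i+1}\in e_i$ for all $i$ modulo $k$. Its {\em base} is $\{v_1,\ldots,v_k\}$, and it is {\em hamiltonian} if its base is $V(\cH)$. The {\em incidence graph} $I(\cH)$ has parts $X=V(\cH)$ and $Y=E(\cH)$, with $v$ adjacent to $e$ when $v\in e$. The next notions come from~\cite{KLZ}.

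\begin{definition}
A hypergraph is {\bf super-pancyclic} if each set of three or more vertices is the base of a Berge cycle. A graph $G\in\cG(n,m,\delta)$ is {\bf $X$-super-pancyclic} if each $A\subseteq X$ with $|A|\geq 3$ equals $V(C)\cap X$ for some cycle $C$ of $G$.
\end{definition}

Since cycles are 2-connected, an $X$-super-pancyclic graph has the following property:
\begin{equation}\label{lll}
\parbox{13.5cm}{whenever $A\subseteq X$ and $|A|\geq 3$, the graph $G[A\cup Y']$ is 2-connected for some $Y'\subseteq Y$ with $|Y'|\geq|A|$.}
\end{equation}
The other main result of~\cite{KLZ} is a converse. It is proved there by a separate induction, but it is immediate from Theorem~\ref{main}.

\begin{thm}[Kostochka, Luo, Zirlin~\cite{KLZ}]\label{mainpan}
For $\delta\geq n$ and $m\leq 3\delta-5$, every graph in $\cG(n,m,\delta)$ with property~\eqref{lll} is $X$-super-pancyclic.
\end{thm}

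\begin{cor}[Hypergraph version of Theorems~\ref{mainj} and~\ref{mainpan}]\label{hyper}
Let $\cH$ have $n\geq 2$ vertices, $m$ edges and minimum degree at least $\max\{n,(m+5)/3\}$. If $I(\cH)$ is 2-connected, then $\cH$ has a hamiltonian Berge cycle. If $I(\cH)$ has property~\eqref{lll}, then $\cH$ is super-pancyclic.
\end{cor}

\subsection{Earlier proofs}

Kostochka, Lavrov, Luo and Zirlin later reached the bound $m\leq 4\delta-10$, both for 3-connected graphs~\cite{KLLZ1} and in Theorem~\ref{mainpan}~\cite{KLLZ2}, by considerably longer arguments. Li, Ma and Ning~\cite{LMN} adapted the method of~\cite{KLZ} to graphs that are 2-connected apart from vertices of degree~1.

Our proof keeps the framework of~\cite{KLZ}. From that paper we take the choice of a longest cycle $C$ and a vertex $x$ outside it, the count of neighbors outside $C$, and the idea of exchanging $x$ with a vertex of $C$ and including that vertex in the count. The term ``crossed vertex'' and the use of the next vertex of $X$ along $C$ follow~\cite{KLLZ1}, where paths through $x$ and all of $V(C)\cap X$ also appear. We also use Ore's counting argument~\cite{Ore} and P\'osa's rotations~\cite{Posa}. No result of these papers is assumed.

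The simplification comes from defining crossings on a path and counting along that path (Lemma~\ref{path}). When $x$ has at most one neighbor on $C$, it then does not matter in which parts the paths from $x$ to $C$ end, or how other neighborhoods meet these paths. When $x$ has more neighbors on $C$, the lemma is needed for only one pair of vertices, so the pairing and parity arguments of~\cite{KLZ} disappear. Finally, the short Claim~\ref{two} replaces both the cut vertex lemma of~\cite{KLZ} and its separate estimate for a vertex adjacent to all of $V(C)\cap Y$.

\medskip
Section~2 contains the lemma on paths. Theorem~\ref{main} is proved in Section~3, and the other statements are deduced from it in Section~4. The only outside result we use is the Fan Lemma (see~\cite[Section~4.2]{West}): {\em if $H$ is 2-connected, $x\in V(H)$, $U\subseteq V(H)-x$ and $|U|\geq 2$, then $H$ has two paths from $x$ to $U$ that share only $x$ and meet $U$ only in their last vertices.}

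\section{Long paths and their properties}

Throughout this section, $G\in\cG(n,m,\delta)$ has a cycle, but no cycle covering $X$. For a subgraph $F$, let $d_F(v)=|N(v)\cap V(F)|$. Choose a longest cycle $C$ and a vertex $x\in X-V(C)$ so that $t:=d_C(x)$ is as large as possible over all such choices. (This is a {\em tight pair} in the terminology of~\cite{KLZ}.) Let $C$ have length $2\ell$. Then no cycle has more than $\ell$ vertices in $X$.

\begin{definition}
A path $P=v_1w_1v_2\ldots w_{p-1}v_p$ with $v_1,\ldots,v_p\in X$ is {\bf long} if $p>\ell$. An inner vertex $v_i$ of $P$ is {\bf crossed} if $v_1w_i$ and $v_pw_{i-1}$ are both edges of $G$.
\end{definition}

Reversing $P$ does not change the set of crossed vertices.

\begin{lem}\label{path}
Let $P$ be a long path with ends $a$ and $b$ and with exactly $c$ crossed vertices. Then
\begin{enumerate}
\item[(i)] $a$ and $b$ have no common neighbor outside $P$;
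\item[(ii)] $|N(a)\cup N(b)\cup (V(P)\cap Y)|\geq 2\delta-1-c$;
\item[(iii)] every crossed vertex $z$ satisfies $2\leq d_P(z)\leq t$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $P=v_1w_1\ldots w_{p-1}v_p$ with $a=v_1$ and $b=v_p$. A common neighbor of $a$ and $b$ outside $P$ would close $P$ into a cycle longer than $C$. This proves (i).

The sets $\{i: w_i\in N(a)\}$ and $\{i: w_{i-1}\in N(b)\}$ lie in $\{1,\ldots,p\}$ and have exactly $c$ common elements. Hence $d_P(a)+d_P(b)\leq p+c$. By (i), at least $2\delta-p-c$ vertices outside $P$ are adjacent to $a$ or $b$. Adding the $p-1$ vertices of $V(P)\cap Y$ gives (ii).

If $z=v_i$ is crossed, then $v_1w_1\ldots w_{i-1}v_pw_{p-1}\ldots w_iv_1$ is a cycle with vertex set $V(P)-z$. It has $p-1\geq\ell$ vertices in $X$, so it is a longest cycle, and $d_P(z)\leq t$ by the choice of $(C,x)$. Also $d_P(z)\geq 2$, since $z$ is an inner vertex of $P$.
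\end{proof}

\section{Proof of Theorem~\ref{main}}

A cycle covering $X$ is itself a subgraph as in~\eqref{star}. For the converse, let $H$ be a subgraph as in~\eqref{star}, and suppose that no cycle covers $X$. Since $H$ has a cycle, we can define $C$, $x$, $t$ and $\ell$ as in Section~2. Note that $\ell\leq n-1\leq\delta-1$. Fix a direction on $C$. In each case below we obtain the contradiction $m\geq 3\delta-4$.

\medskip
{\bf Case 1}: $t\leq 1$. By the Fan Lemma, applied in $H$ to $x$ and $V(C)\cap V(H)$, there is a path that has $x$ as an inner vertex and meets $C$ exactly in its two ends. Let $R$ be a shortest such path in $G$, with ends $u$ and $v$. By minimality, $d_R(x)=2$. Thus $x$ has at least $\delta-3$ neighbors outside $C\cup R$.

Each of the two $u,v$-arcs of $C$ has an inner vertex in $X$, for otherwise replacing that arc by $R$ would give a longer cycle. Let $a$ and $b$ be the first vertices of $X$ on $C$ after $u$ and after $v$, respectively. Let $P$ be the path that goes from $a$ forward along $C$ to $v$, then along $R$ to $u$, and then backward along $C$ to $b$. It contains $x$ and all of $V(C)\cap X$, so it is long. Since $t\leq 1$, Lemma~\ref{path}(iii) shows that $P$ has no crossed vertices.

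The path from $x$ along $R$ to $u$ and then backward along $C$ to $a$ is long as well. By Lemma~\ref{path}(i), no neighbor of $x$ outside $C\cup R$ is adjacent to $a$. The same holds for $b$, with $v$ in place of $u$. So at least $\delta-3$ vertices of $Y$ lie outside $N(a)\cup N(b)\cup V(P)$, and Lemma~\ref{path}(ii) gives
\[
m\geq(2\delta-1)+(\delta-3)=3\delta-4.
\]

{\bf Case 2}: $t\geq 2$. Write $C=y_1x_1\ldots y_\ell x_\ell y_1$, with $x_i\in X$ and indices modulo $\ell$. Put
\[
B=\{y_1,\ldots,y_\ell\},\qquad S=\{x_i: y_i\in N(x)\},\qquad N'(v)=N(v)-B\quad\mbox{for } v\in X.
\]
Then $|S|=t$, $|N'(x)|\geq\delta-t$, and $|N'(v)|\geq\delta-\ell\geq 1$ for all $v\in X$.

Call two vertices {\em linked} if they are the ends of a path with vertex set $V(C)\cup\{x\}$. Such a path is long, so by Lemma~\ref{path}(i), linked vertices $v$ and $v'$ satisfy $N'(v)\cap N'(v')=\emptyset$. For distinct $x_i,x_j\in S$, consider the paths
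\[
P_i=x_iy_{i+1}\ldots x_{i-1}y_i\,x
\qquad\mbox{and}\qquad
P_{ij}=x_iy_{i+1}\ldots y_j\,x\,y_ix_{i-1}\ldots y_{j+1}x_j .
\]
Both follow $C$ forward until they reach $x$, and $P_{ij}$ then follows $C$ backward. They show that
\begin{equation}\label{linked}
\mbox{the vertices of $S\cup\{x\}$ are pairwise linked.}
\end{equation}

\begin{claim}\label{two}
At most one vertex $v\in S$ has $|N'(v)|=1$.
\end{claim}

\begin{proof}
Suppose $x_i$ and $x_j$ are two such vertices. Since $\ell\leq n-1\leq\delta-1$, both are adjacent to all of $B$, and $\ell+1=n=\delta$. The edge $x_iy_{j+1}$ closes $P_{ij}-x_j$ into a longest cycle, on which $x_j$ has $\ell$ neighbors. Hence $t=\ell$ and $S\cup\{x\}=X$. By~\eqref{linked}, every vertex of $Y-B$ has degree at most~1, and so is not in $H$. As $|B|=n-1$, this contradicts~\eqref{star}.
\end{proof}

Now fix distinct $x_i,x_j\in S$.

\medskip
{\bf Case 2.1}: No vertex of $P_{ij}$ other than $x$ is crossed. By Lemma~\ref{path}(ii), we have $|B\cup N'(x_i)\cup N'(x_j)|\geq 2\delta-2$. By~\eqref{linked}, $x$ adds at least $\delta-t$ new vertices of $Y$, and each of the other $t-2$ vertices of $S$ adds at least one more. Therefore
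\[
m\geq(2\delta-2)+(\delta-t)+(t-2)=3\delta-4.
\]

{\bf Case 2.2}: Some vertex $z\neq x$ of $P_{ij}$ is crossed. By Lemma~\ref{path}(iii), $|N'(z)|\geq\delta-t$. Since $P_{ji}$ is the reverse of $P_{ij}$, we may assume that $z$ lies between $x_i$ and $x$ on $P_{ij}$. Shift the indices so that $i=1$. Then $z=x_h$ with $1<h<j\leq\ell$, and $x_1y_{h+1}$ and $x_jy_h$ are edges.

We check that $z$ is linked to every other vertex $q$ of $S\cup\{x\}$. It suffices to find a path with vertex set $V(C)\cup\{x\}$ that ends at $q$ and on which $z$ is immediately followed by a neighbor of the first vertex. Indeed, reversing the part of this path from its first vertex to $z$ then gives a path from $z$ to $q$.
\begin{itemize}
\item If $q=x$, take $P_1$. If $q=x_s$ with $h<s\leq\ell$, take $P_{1s}$. These paths start at $x_1$, and on them $z$ is followed by $y_{h+1}\in N(x_1)$.
\item If $q=x_s$ with $1\leq s<h$, take $P_{js}$. This path starts at $x_j$ and meets $z$ on its backward part from $y_j$ to $x_s$, so $z$ is followed by $y_h\in N(x_j)$.
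\end{itemize}
Together with~\eqref{linked}, this shows that the sets $N'(v)$ for $v\in S\cup\{x,z\}$ are pairwise disjoint. The set $S-z$ has at least $t-1\geq 1$ vertices. Each of them has $|N'(v)|\geq\delta-\ell$, and by Claim~\ref{two} all but at most one have $|N'(v)|\geq 2$. Hence
\begin{align*}
m&\geq |B|+|N'(x)|+|N'(z)|+\sum_{v\in S-z}|N'(v)|\\
&\geq \ell+2(\delta-t)+(\delta-\ell)+2(t-2)=3\delta-4.
\end{align*}
This completes the proof. \qed

\section{Proofs of Theorems~\ref{mainj} and~\ref{mainpan} and Corollary~\ref{hyper}}

{\em Proof of Theorem~\ref{mainj}}. The graph itself is 2-connected and has $m\geq n$ vertices in $Y$. So~\eqref{star} holds, and Theorem~\ref{main} applies. \qed

\medskip\noindent
{\em Proof of Theorem~\ref{mainpan}}. Let $G\in\cG(n,m,\delta)$ have property~\eqref{lll}, and let $A\subseteq X$ with $|A|\geq 3$. The graph $G[A\cup Y]$ belongs to $\cG(|A|,m,\delta)$, where $|A|\leq n\leq\delta$, and it satisfies~\eqref{star} by~\eqref{lll}. Theorem~\ref{main} gives a cycle whose set of vertices in $X$ is exactly $A$. \qed

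\medskip\noindent
{\em Proof of Corollary~\ref{hyper}}. Let $\delta$ be the minimum degree of $\cH$. Then $I(\cH)\in\cG(n,m,\delta)$ and $n\leq\delta\leq m\leq 3\delta-5$. A cycle of $I(\cH)$ that meets $X$ in the set $A$ is a Berge cycle of $\cH$ with base $A$. Now apply Theorems~\ref{mainj} and~\ref{mainpan}. \qed

\section*{Concluding remarks}

1. The requirement in~\eqref{star} that the subgraph have at least $n$ vertices in $Y$ is used only in Claim~\ref{two}, and only when $\delta=n$. So for $\delta>n$, any 2-connected subgraph containing $X$ suffices (compare~\cite{LMN}). For $\delta=n\geq 4$ the requirement is needed, as shown by $K_{n,n-1}$ with a pendant edge added at each vertex of its larger part $X$.

\medskip\noindent
2. The paper~\cite{KLZ} also describes the extremal graphs for Jackson's theorem, which have $m=2\delta-1$. We have not reproved that description.

\end{document}
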